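# Polynomial-time simulation of realistic Gottesman-Kitaev-Preskill cluster states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give classical algorithms for the stabilizer expectation values of realistic Gottesman-Kitaev-Preskill (GKP) cluster states of arbitrary size, stitched from Bell pairs by linear optics and homodyne detection. The existing exact formula has exponentially many terms. We remove this cost without approximating the input states. For any inputs and any graph, expectation values after heralding and feed-forward can be estimated in linear time per sample. For cat-bred inputs and graphs of bounded treewidth, the value at any given homodyne outcome can be computed exactly in linear time. On arbitrary graphs of degree four, with any amount of loss, we obtain two polynomial-time algorithms. The first is deterministic and works at every outcome for Fock-damped inputs above 14 dB. The second treats stabilizers of any weight at all but a small fraction of outcomes. It applies to Fock-damped inputs above 9.75 dB, to nearby states, and to bred states of sufficiently high cat squeezing with any number of breeding rounds.

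## I. Introduction

Cluster states of GKP qubits [1] can be assembled deterministically with static linear optics. A Bell pair is prepared for each edge of the target graph, the modes meeting at each vertex are interfered, and all but one of them are measured by homodyne detection [2,3]. The applications of these states require very many modes, so their simulation has to scale.

Large simulations usually replace the finite-energy inputs by ideal ones subjected to Gaussian random noise (GRN) [2–4]. Banić *et al.* [5] avoided this replacement. Using sums of Gaussians [6], they derived an exact formula for stabilizer expectation values (EVs) conditioned on the homodyne outcomes, and showed that these differ from the GRN predictions. For inputs made by $\mathcal M$ rounds of cat breeding and a graph with $|E|$ edges, their formula has $(\mathcal M+2)^{4|E|}$ terms, and they evaluated it for clusters of up to three modes.

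Other Gaussian decompositions also grow exponentially with the number of non-Gaussian inputs [7,8]. Functional matrix product states have reached over 100 GKP modes by numerical truncation [9]. A quasiprobability method handles many modes, but requires odd-dimensional codes and has a cost set by the total negativity [10]. Mean values of Gaussian circuits can be estimated efficiently when few adaptive measurements are made [11], whereas stitching measures a constant fraction of all modes. To our knowledge, no polynomial-time algorithm was known for conditional EVs of large realistic clusters.

Here we provide such algorithms. They rest on the observation that stitching is classical in the position representation: all interference between the non-Gaussian inputs is contained in the two-mode state of each Bell pair. The table summarizes the results for a cluster of $N$ modes and accuracy $\varepsilon$. All four allow for loss.

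| Result | Inputs | Graph | Outcomes | Cost |
|---|---|---|---|---|
| 1 | any | any | any heralding set of probability $p_{\mathcal A}$ | $O(N/p_{\mathcal A}\varepsilon^2)$ |
| 2 | bred or damped | bounded treewidth | every outcome | $O(N)$, exact |
| 3 | damped, $\ge14$ dB | degree $\le4$ | every outcome | $\mathrm{poly}(1/\varepsilon)$ per generator |
| 4 | damped, $\ge9.75$ dB; highly squeezed bred | degree $\le4$ | all but a fraction $\varepsilon$ | $\mathrm{poly}(N/\varepsilon)$, any weight |

Section II sets up the states and circuits. Section III expresses stabilizer EVs as classical conditional expectations. Section IV presents the algorithms for a given outcome, and Section V concludes. The derivations are in the appendices.

## II. Background

### A. Input states

We set $\hbar=1$ and $\ell=\sqrt{2\pi}$. The ideal sensor state is $|\varnothing\rangle=\sum_{j\in\mathbb Z}|x=j\ell\rangle$. Breeding cat states of squeezing $\xi$ for $\mathcal M$ rounds, with the amplitude chosen to give the sensor spacing, produces [5,12]

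$$\psi(x)\propto\sum_{j=-n/2}^{n/2}c_j\,e^{-(x-j\ell)^2/2\delta},\qquad c_j=\binom{n}{n/2+j},\tag{1}$$

where $n=\mathcal M+1$ and $\delta=e^{-2\xi}$. We also consider the Fock-damped state $|\varnothing_\beta\rangle\propto e^{-\beta(\hat x^2+\hat p^2)/2}|\varnothing\rangle$, whose squeezing we quote as $-10\log_{10}\beta$ dB.

### B. Entangling operations

Let $G=(V,E)$ have $N$ vertices with degrees $1\le d_v\le d$, where $d\ge3$ is fixed. For each edge, two inputs enter the passive Bell-pair circuit of Refs. [2,5]. Its output positions are $(\hat x_1-\hat p_2)/\sqrt2$ and $(\hat x_2-\hat p_1)/\sqrt2$, with conjugate momenta $(\hat p_1+\hat x_2)/\sqrt2$ and $(\hat x_1+\hat p_2)/\sqrt2$. For pure inputs the pair wavefunction is

$$\Psi(a,b)=\frac1{\sqrt{2\pi}}\int du\,e^{ibu}\,\psi_1\!\Big(\frac{u+a}{\sqrt2}\Big)\tilde\psi_2\!\Big(\frac{u-a}{\sqrt2}\Big),\tag{2}$$

where $\tilde\psi_2$ is the momentum wavefunction of the second input.

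For an edge $e=uv$, we write $x_e=(x_{u,e},x_{v,e})$ for the positions of its two modes. The density kernel of the pair is $\rho_e(x_e,x_e')$, which we take to be continuous, and its position distribution is $P_e(x_e)=\rho_e(x_e,x_e)$.

### C. Measurement

The $d_v$ modes at vertex $v$ pass through a real beamsplitter network [3], which maps their positions $x_v$ to $(y_v,m_v)=O_vx_v$. The matrix $O_v$ is orthogonal, and its first row has entries $\pm1/\sqrt{d_v}$. The $d_v-1$ positions $m_v$ are measured, and the mode with position $y_v$ is kept. The heralded state is therefore

$$\rho_{\mathbf m}(\mathbf y,\mathbf y')=\frac1{p(\mathbf m)}\prod_{e\in E}\rho_e(x_e,x'_e),\tag{3}$$

where $x_v=O_v^T(y_v,m_v)$, $x'_v=O_v^T(y'_v,m_v)$, and $p(\mathbf m)$ is the probability density of the outcomes. For ideal inputs this is the GKP graph state of $G$, up to known displacements and single-mode squeezing [3]. These byproducts only change which displacement operators represent the stabilizers.

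### D. Loss

We allow any transmissivity $\eta_v\in(0,1]$ common to the modes entering vertex $v$, and absorb it into $\rho_e$. This includes uniform loss on the inputs or at the outputs, which commutes with the passive optics. On one mode, loss acts as

$$\rho\big(X-\tfrac\sigma2,X+\tfrac\sigma2\big)\mapsto e^{-(1-\eta)\sigma^2/4}\int dX'\,\mathcal G(X-\sqrt\eta X')\,\rho\big(X'-\tfrac{\sqrt\eta\sigma}2,X'+\tfrac{\sqrt\eta\sigma}2\big),\tag{4}$$

where $\mathcal G$ is the centered Gaussian density of variance $(1-\eta)/2$. In particular, it rescales each coordinate of $P_e$ and adds independent noise to it.

## III. Stabilizer expectation values

Up to a phase, each stabilizer is a displacement $\hat D=\exp[i(\mathbf t\cdot\hat{\mathbf y}-\mathbf s\cdot\hat{\mathbf p})]$. Its weight is the number of modes on which it acts, which is at most $d+1$ for the usual generators. Its EV is

$$\langle\hat D\rangle_{\mathbf m}=\int d\mathbf y\,\rho_{\mathbf m}(\mathbf y,\mathbf y+\mathbf s)\,e^{i\mathbf t\cdot(\mathbf y+\mathbf s/2)}.\tag{5}$$

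Consider the classical experiment in which each $x_e$ is drawn independently from $P_e$, and $(y_v,m_v)=O_vx_v$ is computed. By Eq. (3), $\mathbf m$ has exactly the Born distribution. Given $\mathbf m$, the vector $\mathbf y$ has the density $\mu_{\mathbf m}(\mathbf y)=\rho_{\mathbf m}(\mathbf y,\mathbf y)$.

Shifting $\mathbf y$ by $\mathbf s$ shifts $x_{v,e}$ by $\sigma_{v,e}=\pm s_v/\sqrt{d_v}$. We define

$$F=e^{i\mathbf t\cdot(\mathbf y+\mathbf s/2)}\prod_e\frac{\rho_e(x_e,x_e+\sigma_e)}{P_e(x_e)}.\tag{6}$$

Positivity gives $|\rho_e(x,x')|^2\le P_e(x)P_e(x')$. The numerator thus vanishes wherever the denominator does, and

$$\mathbb E[F\,|\,\mathbf m]=\langle\hat D\rangle_{\mathbf m},\qquad \mathbb E\big[|F|^2\,\big|\,\mathbf m\big]\le\int d\mathbf y\,\mu_{\mathbf m}(\mathbf y+\mathbf s)=1.\tag{7}$$

Ratio estimators of this type are standard [13]. Here the variance is at most one for every graph, outcome and weight.

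Throughout, we count arithmetic operations on real numbers, with $d$ and the input states fixed. We assign unit cost to sampling $P_e$ or a Gaussian, to evaluating $\rho_e$ or a marginal of $P_e$, and to a one-dimensional integral at a single vertex. For bred and damped inputs, these functions are finite or rapidly converging sums of Gaussians.

**Result 1.** *Take any inputs. Accept the outcomes in a set $\mathcal A$ of probability $p_{\mathcal A}>0$, and apply any outcome-dependent Gaussian unitary as feed-forward. Any stabilizer EV of the resulting state can be estimated with root-mean-square error $\varepsilon$ from an expected $O(1/p_{\mathcal A}\varepsilon^2)$ samples. Each sample costs $O(N)$ operations, in addition to evaluating the acceptance and feed-forward rules.*

Indeed, the feed-forward turns the stabilizer into an $\mathbf m$-dependent displacement times a phase. One averages the corresponding $F$ over accepted samples and applies Eq. (7).

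This argument does not give the EV at a single specified outcome, which is the quantity computed in Ref. [5]. We turn to that problem next.

## IV. Results at a given homodyne outcome

### A. Exact contraction

In Appendix A we show that, at any fixed offset $\sigma_e$ and with $x_e=(a,b)$,

$$\rho_e(x_e,x_e+\sigma_e)=\sum_{\alpha,\alpha'=1}^{\chi}C_{\alpha\alpha'}f_\alpha(a)f'_{\alpha'}(b).\tag{8}$$

Here $\chi\le(2\mathcal M+3)^2$ for bred inputs and $\chi\le4$ for damped inputs, with or without loss. After substitution in Eq. (5), each $y_v$ can be integrated separately. Both $p(\mathbf m)\langle\hat D\rangle_{\mathbf m}$ and $p(\mathbf m)$ become tensor networks on $G$ with bond dimension $\chi$. Given a tree decomposition of width $w$, such a network can be contracted in $N\chi^{O(dw)}$ operations [14].

**Result 2.** *For bred or damped inputs with any parameters, $p(\mathbf m)$ and $\langle\hat D\rangle_{\mathbf m}$ can be computed exactly in $N\chi^{O(dw)}$ operations, at every outcome with $p(\mathbf m)>0$. For a linear cluster the cost is $O(N\chi^2)$.*

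For a 100-mode linear cluster with $\mathcal M=3$, the formula of Ref. [5] has $5^{396}$ terms. Each contraction above requires about 200 products of a vector with an $81\times81$ matrix.

### B. Arbitrary graphs, every outcome

The graphs used for fault tolerance have large treewidth. For damped inputs we instead expand in the overlap between neighbouring peaks. We define

$$q=\exp\Big(-\frac{\pi}{2\sinh2\beta}\Big),\qquad q_d=\sum_{l=1,3,5,\dots}q^{\,l^2/d}.\tag{9}$$

**Result 3.** *Take damped inputs with $q_d\le1/(32d)$, any loss, any graph of maximum degree $d$, and any outcome $\mathbf m$. The EV of a displacement of weight $k_0$ can be computed deterministically to within $\varepsilon$ in $2^{O(k_0)}\mathrm{poly}(1/\varepsilon)$ operations, independently of $N$.*

For $d=4$ the condition holds when $\beta\le0.04$, that is, from 14 dB upward. The key fact is that no outcome can force a mode to lie between two peaks: the relative weight of such a configuration is at most $2q_d$, uniformly in $\mathbf m$. The proof is in Appendix C.

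### C. Arbitrary graphs, typical outcomes

We can reach lower squeezing, other inputs and unbounded weight if we exclude a set of outcomes of small probability. Suppose that on every edge

$$(1-\kappa)\,Q_e(a)Q'_e(b)\le P_e(a,b)\le B\,\gamma(a)\gamma(b).\tag{10}$$

Here $Q_e$ and $Q'_e$ are probability densities, $\gamma$ is a fixed centered Gaussian density, and $B$ is any fixed constant. The upper bound only requires Gaussian tails. The parameter $\kappa$ measures how far $P_e$ is from a product; the GRN model formally has $\kappa=0$. We require $\kappa\le1/2$ and

$$\theta:=2\Lambda_d\sqrt{\kappa(1-\kappa)}<1,\qquad \Lambda_d=\frac{(d-1)^{d-1}}{(d-2)^{d-2}}.\tag{11}$$

For $d=4$ it suffices that $\kappa\le0.0055$.

**Result 4.** *Assume Eqs. (10) and (11), and let $G$ be any graph of maximum degree $d$.*

*(a) Given $\mathbf m$, a randomized algorithm with $\mathrm{poly}(N/\varepsilon)$ operations samples a distribution whose total variation distance from $\mu_{\mathbf m}$, averaged over $p(\mathbf m)$, is at most $\varepsilon$.*

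*(b) For all $\mathbf m$ outside a set of probability $\varepsilon$, the EV of any displacement, of any weight, can be estimated to within $\varepsilon$ in $\mathrm{poly}(N/\varepsilon)$ operations, with success probability at least $3/4$.*

*(c) For a given displacement of bounded weight, the same guarantee is achieved in $\mathrm{poly}(1/\varepsilon)$ operations.*

The algorithm, given in Appendix D, imposes the outcomes one vertex at a time and resamples small blocks around each new vertex.

### D. Inputs covered by Result 4

By Eq. (4), loss cannot increase $\kappa$, and it preserves Gaussian tails. Bred and damped inputs both satisfy the upper bound in Eq. (10). In Appendix E we establish the lower bound in three cases.

**Damped inputs.** One may take $\kappa=8q_1$. At $\beta=0.106$ this is below $0.0052$, so Result 4 holds for $d=4$ from 9.75 dB upward. For comparison, the surface-code threshold reported for this architecture is 10.1 dB [2,3].

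**Nearby inputs.** Let $\beta\le1/2$, and let each input, pure or mixed, satisfy $2-2\langle\varnothing_\beta|\hat\rho|\varnothing_\beta\rangle^{1/2}\le\zeta^2$ with $\zeta\le1/15$. Then one may take

$$\kappa=8q_1+11\,\zeta\ln(1/2\zeta).\tag{12}$$

The tolerance $\zeta$ does not shrink with $N$. For these inputs the Gaussian tails remain an assumption.

**Bred inputs.** For every $\kappa>0$ there is a $\xi_0$ such that the lower bound holds for all $\xi\ge\xi_0$ and all $\mathcal M$.

## V. Conclusion

The exponential cost of simulating realistic GKP clusters with sums of Gaussians is avoidable. Heralded averages are tractable for all inputs and graphs. EVs at a specified outcome are tractable for all bred and damped inputs when the treewidth is bounded, and on all graphs of bounded degree when the inputs are sufficiently good. In the latter case the EV of a generator depends only exponentially weakly on distant outcomes, so it can be studied on a patch whose size does not grow with the cluster.

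The results have several limits. They concern the stitching circuits of Section II, while the formula of Ref. [5] applies to any Gaussian unitary. They characterize the cluster state and do not simulate a general computation performed on it. The polynomials in Results 3 and 4 have not been optimized and have high degree, and we report no numerical implementation. Finally, we have not evaluated $\xi_0$. We therefore do not claim that Result 4 covers the weakly squeezed bred states studied in Ref. [5], although Results 1 and 2 do. Finding the smallest $\kappa$ for those states is a two-mode calculation, and would be a natural next step.

## Appendix A: Bell-pair wavefunctions

### 1. Bred inputs

Let $\lambda=2\delta/(1+\delta^2)$, $a_j=a-j\sqrt\pi$ and $b_k=b-k\sqrt\pi$. We insert the $j$th and $k$th terms of Eq. (1) in Eq. (2), shift $u$ by $j\sqrt\pi$, and do the Gaussian integral. This gives

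$$\Psi(a,b)\propto e^{iab}\sum_{j,k}c_jc_k\exp\Big[-\frac\lambda2(a_j^2+b_k^2)-i(2-\lambda\delta)a_jb_k\Big].\tag{A1}$$

Every term has the same coefficient of $ab$, which therefore cancels in $\Psi(a,b)\Psi^*(a+\sigma,b+\sigma')$. The term $(j,k,j',k')$ of this product is a Gaussian in $a$ times a Gaussian in $b$.

Up to a constant factor, the Gaussian in $a$ depends on the indices only through its linear coefficient, and hence only through $(j+j',k-k')$. The Gaussian in $b$ depends only on $(k+k',j-j')$. Each pair takes at most $(2n+1)^2$ values, which proves Eq. (8). Equation (4) acts on each factor separately, so loss does not increase $\chi$.

### 2. Damped inputs

For ideal inputs, Eq. (2) gives $\sum_{r,r'}(-1)^{rr'}|r\sqrt\pi\rangle|r'\sqrt\pi\rangle$. The damping commutes with passive optics, a fact used for these pairs in Ref. [15]. With $T=\tanh\beta$, Mehler's formula maps $|r\sqrt\pi\rangle$ to a fixed multiple of

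$$\varphi_r(a)=e^{-\pi Tr^2/2}\,e^{-(a-r\sqrt\pi\,\mathrm{sech}\beta)^2/2T}.$$

Let $g_0$ and $g_1$ be the sums of $\varphi_r$ over even and odd $r$. The unnormalized pair wavefunction is

$$\Psi=g_0(a)g_0(b)+g_0(a)g_1(b)+g_1(a)g_0(b)-g_1(a)g_1(b).\tag{A2}$$

Each factor in Eq. (8) is then one of the four products $g_i(a)g_j(a+\sigma)$, so $\chi\le4$. Squaring Eq. (A2) gives

$$\Psi^2=f_I(a)f_I(b)+f_X(a)f_Z(b)+f_Z(a)f_X(b),\tag{A3}$$

where $f_I=g_0^2+g_1^2$, $f_Z=g_0^2-g_1^2$ and $f_X=2g_0g_1$. Loss acts on each of these functions separately, and preserves $0\le f_X\le f_I$ and $|f_Z|\le f_I$.

Both families have Gaussian tails. Equation (A1) is a finite sum of Gaussians, and $g_0+g_1$ equals $e^{-Ta^2/2}$ times a bounded periodic function.

## Appendix B: Counting connected sets

Let $A_j$ be the number of subtrees with $j$ edges that contain the root of the infinite $d$-regular tree. In any graph of maximum degree $d$, at most $A_j$ connected sets of $j$ edges meet a given vertex, since each lifts to a distinct subtree of the universal cover.

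We have $\sum_jA_jx^j=\tau^d$, where the series $\tau$ solves $\tau=1+x\tau^{d-1}$. Iterating this equation from $\tau=1$ shows that $\tau\le\tau_0$ whenever $\tau_0\ge1$ and $1+x\tau_0^{d-1}\le\tau_0$. The choices $\tau_0=(3/2)^{1/d}$ and $\tau_0=(d-1)/(d-2)$ give

$$\sum_{j\ge0}A_j\Big(\frac{0.27}d\Big)^j\le\frac32,\qquad\sum_{j\ge0}A_j\Lambda_d^{-j}\le8.\tag{B1}$$

## Appendix C: Derivation of Result 3

### 1. A bound that is uniform in the outcomes

Fix $\mathbf m$. Let $\langle\cdot\rangle_0$ denote the average over independent variables $y_v$ with densities $\varpi_v(y_v)\propto\prod_{e\ni v}f_I(x_{v,e})$. We claim that for every set $J$ of edges at $v$,

$$\Big\langle\prod_{e\in J}\frac{f_X(x_{v,e})}{f_I(x_{v,e})}\Big\rangle_0\le(2q_d)^{|J|}.\tag{C1}$$

*Proof.* With loss, the numerator and denominator of this average are the same positive mixture of lossless integrals at shifted outcomes. It is therefore enough to treat the lossless case. Since $f_I$ and $f_X$ are even, we may take each $x_{v,e}$ to be $u=y_v/\sqrt{d_v}$ plus a constant.

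Write $f_X=2\sum_r\sum_{l=1,3,\dots}\varphi_r\varphi_{r+l}$, and expand $\prod_{e\notin J}f_I$ into positive terms $H$, each a product of functions $\varphi_r\varphi_{r'}$. For fixed $H$, $r_e$ and $l_e$, put

$$R=\sqrt H\prod_{e\in J}\varphi_{r_e},\qquad R'=\sqrt H\prod_{e\in J}\varphi_{r_e+l_e}.$$

Both are multiples of Gaussians $e^{-d_v(u-u_0)^2/2T}$, and their centers differ by $\sqrt\pi\,\mathrm{sech}\beta\sum_el_e/d_v$. Hence

$$\int RR'\,du=q^{(\sum_el_e)^2/d_v}\|R\|\|R'\|\le\frac{\|R\|^2+\|R'\|^2}2\prod_{e\in J}q^{\,l_e^2/d}.$$

Because $\sum_r\varphi_r^2\le f_I$, summing either squared norm over $H$ and the $r_e$ gives at most $\int\prod_{e\ni v}f_I\,du$. Summing over the $l_e$ proves the claim. ∎

By Eq. (A3), $P_e=\mathcal N_ef_I(a)f_I(b)(1+h_e)$, where $\mathcal N_e$ is a constant and

$$|h_e|\le \frac{f_X(a)}{f_I(a)}+\frac{f_X(b)}{f_I(b)}.$$

For an edge set $C$, write $h_C=\prod_{e\in C}h_e$. Expanding this product and applying Eq. (C1) at each vertex gives

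$$\langle|h_C|\rangle_0\le(4q_d)^{|C|}\le(8d)^{-|C|}.\tag{C2}$$

### 2. Convergence

We use the usual induction for polymer gases [16]. For $W\subseteq V$, define $Z_W(z)=\langle\prod_{e\subseteq W}(1+zh_e)\rangle_0$. Separating the connected component of $v\in W$ gives

$$\frac{Z_W}{Z_{W\setminus v}}=1+\sum_Cz^{|C|}\langle h_C\rangle_0\frac{Z_{W\setminus V(C)}}{Z_{W\setminus v}},\tag{C3}$$

where $C$ runs over the nonempty connected edge sets in $W$ that meet $v$, and $V(C)$ is the vertex set of $C$.

We claim that $Z_W\ne0$ and $|Z_{W\setminus v}/Z_W|\le2$ for $|z|\le1.08$, and argue by induction on $|W|$. The last ratio in Eq. (C3) is a product of at most $|C|$ ratios covered by the induction hypothesis. By Eqs. (C2) and (B1), the sum has modulus at most $\sum_{j\ge1}A_j(0.27/d)^j\le1/2$. This proves the claim.

Now let $\hat D$ act on the set $U$. Let $E_U$ be the set of edges meeting $U$, and $U^+$ the set of their endpoints. Put

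$$\Phi=e^{i\mathbf t\cdot(\mathbf y+\mathbf s/2)}\prod_{e\in E_U}\frac{\rho_e(x_e,x_e+\sigma_e)}{\mathcal N_ef_I(a)f_I(b)},\qquad Y(z)=\Big\langle\Phi\prod_{e\notin E_U}(1+zh_e)\Big\rangle_0,$$

so that $\langle\hat D\rangle_{\mathbf m}=Y(1)/Z_V(1)$. Positivity of $\rho_e$ and the bound $1+h_e\le3$ imply

$$|\Phi|\le3^{d|U|}\prod_{v\in U}\sqrt{\varpi_v(y_v+s_v)/\varpi_v(y_v)}.$$

Each square root has average at most one, by the Cauchy-Schwarz inequality. If $C$ is disjoint from $E_U$, then $h_C$ does not involve $y_U$, so $|\langle\Phi h_C\rangle_0|\le3^{d|U|}(8d)^{-|C|}$. We have

$$\frac Y{Z_V}=\sum_Cz^{|C|}\langle\Phi h_C\rangle_0\frac{Z_{V\setminus(U^+\cup V(C))}}{Z_V},\tag{C4}$$

where $C\subseteq E\setminus E_U$ and every component of $C$ meets $U^+$. The ratio has modulus at most $2^{|U^+|+|C|}$. By Eq. (B1), the function $Y/Z_V$, which is analytic on $|z|\le1.08$, is bounded there by $3^{d|U|+|U^+|}$.

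### 3. The algorithm

Following Ref. [17], we truncate the Taylor series of $Y/Z_V$ at order $k$. By Cauchy's estimates, the error at $z=1$ is at most $\varepsilon$ for some $k=O(|U|+\log(1/\varepsilon))$.

Equation (C3) determines a ratio to order $k$ from at most $j$ ratios to order $k-j$ for each set $C$ of size $j\le k$. There are $2^{O(j)}$ such sets, and each $\langle h_C\rangle_0$ is a sum of $2^j$ products of one-dimensional integrals. The recursion therefore costs $2^{O(k)}$ operations.

In Eq. (C4), only $2^{O(k+|U|)}$ sets contribute to order $k$. By Eq. (8), each $\langle\Phi h_C\rangle_0$ is a sum of $2^{O(k+|U|)}$ products of one-dimensional integrals. This proves Result 3. The computation reads only the outcomes within distance $O(k)$ of $U$.

## Appendix D: Derivation of Result 4

We combine two known ideas. The first is the exchange of a cluster between two replicas [18]. The second is annealing by adding vertices, controlled by a weak relaxation estimate [19,20]; Ref. [21] also derives such estimates from two replicas.

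All probabilities refer to the classical experiment of Section III, and $\mathbb E$ includes the average over $\mathbf m$. For $W\subseteq V$, let $\mu_W$ be the law of $y_W$ given $m_W$, so that $\mu_V=\mu_{\mathbf m}$.

### 1. Two replicas

By Eq. (10), $P_e$ is a mixture of $Q_eQ_e'$, with weight $1-\kappa$, and another density. We call $e$ *marked* when the second component is used. Without conditioning, edges are marked independently with probability $\kappa$.

Fix $U\subseteq W\subseteq W'$. Given $\mathbf m$, draw two independent replicas of the positions and marks, one conditioned on $m_{W'}$ and the other on $m_W$. Let $\mathcal C$ be the set of vertices joined to $U$ by edges inside $W$ that are marked in at least one replica.

After averaging over $\mathbf m$, each replica separately has the unconditioned law. If the component of $u\in U$ has more than $k$ vertices, it contains a tree with $k$ edges through $u$, and one of the replicas marks at least half of these edges. The Chernoff bound and Eq. (B1) give

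$$\Pr(\text{the component of }u\text{ has more than }k\text{ vertices})\le2A_k[4\kappa(1-\kappa)]^{k/2}\le16\,\theta^k.\tag{D1}$$

On the event $\mathcal C=A$, every edge between $A$ and $W\setminus A$ is unmarked in both replicas, so its weight factorizes. Suppose either that $A$ has no neighbour outside $W$, or that $W=W'$. In the second case we integrate out everything outside $W$, which leaves identical single-vertex factors in the two replicas. In both cases, exchanging $y_A$ and the marks inside $A$ between the replicas preserves their joint law given $\mathbf m$, and preserves $\mathcal C$.

### 2. Relaxation of local functions

Take $W=W'$ and a vertex $v\notin W$, and let $U$ be the set of neighbours of $v$ in $W$. Let $\mathcal B$ consist of the sets $A$ with $U\subseteq A\subseteq W$ and $|A|\le dk$ for which $A\cup\{v\}$ is connected. Put $p_0=\Pr(\mathcal C\notin\mathcal B\,|\,\mathbf m)$. Equations (B1) and (D1) give

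$$|\mathcal B|\le8\Lambda_d^{dk},\qquad\mathbb Ep_0\le16d\,\theta^k.$$

Let $\Pi_A$ resample $y_A$ from its conditional law under $\mu_W$. This is an orthogonal projection on $L^2(\mu_W)$. The Markov kernel $K=|\mathcal B|^{-1}\sum_{A\in\mathcal B}\Pi_A$ is therefore self-adjoint, with spectrum in $[0,1]$.

Let $f$ and $\phi$ take values in $[0,1]$, with $f$ depending only on $y_U$. Denote the replicas by $y$ and $y'$, and the first replica after the exchange by $\tilde y$. The exchange reverses the sign of $f(y)-f(y')$, so

$$\mathrm{Cov}_{\mu_W}(f,\phi)=\tfrac12\,\mathbb E\big[(f(y)-f(y'))(\phi(y)-\phi(\tilde y))\,\big|\,\mathbf m\big].$$

When $\mathcal C=A$, we have $\Pi_A\phi(y)=\Pi_A\phi(\tilde y)$. Both $y$ and $\tilde y$ have law $\mu_W$. Two applications of the Cauchy-Schwarz inequality then give

$$|\mathrm{Cov}_{\mu_W}(f,\phi)|\le\frac{p_0}2+\sum_{A\in\mathcal B}\sqrt{\Pr(\mathcal C=A|\mathbf m)}\,\|\phi-\Pi_A\phi\|_2\le\frac{p_0}2+\sqrt{|\mathcal B|\,\langle\phi,(1-K)\phi\rangle}.$$

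We choose $\phi=K^{2n_2}f$ for an integer $n_2$, and use $x^{4n_2}(1-x)\le1/(4n_2)$ on $[0,1]$. This yields

$$\|K^{n_2}f-\mu_W(f)\|_2^2\le\frac{p_0}2+\frac12\sqrt{\frac{|\mathcal B|}{n_2}}=:\Delta^2.\tag{D2}$$

### 3. Likelihood ratios

We also write $\gamma$ for products of the Gaussian density. Since $O_v$ is orthogonal, $\gamma(x_v)=\gamma(y_v)\gamma(m_v)$. For disjoint vertex sets $A$ and $W_0$, define

$$H=\frac{p(x_A|x_{W_0})}{\gamma(x_A)},\qquad \bar H=\frac{p(m_A|x_{W_0})}{\gamma(m_A)}.$$

The function $H$ is an explicit product over the edges meeting $A$. The ratio $H/\bar H$ is the density of $y_A$, given $m_A$ and $x_{W_0}$, relative to $\gamma$.

Equation (10) gives $H\le B^{d|A|}\prod_e\gamma(a_e)/P_e(a_e)$. The product is over the edges from $W_0$ to $A$, the coordinate $a_e$ is the position at the $W_0$ end, and $P_e(a_e)$ is its marginal density. This product depends only on $x_{W_0}$ and has mean at most one. Also $\mathbb E[1/\bar H\,|\,x_{W_0}]\le1$. Hence

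$$\mathbb EH\le B^{d|A|},\qquad\mathbb E[H/\bar H]\le B^{d|A|}.\tag{D3}$$

### 4. Adding one vertex

Let $\nu=\mu_W\otimes\gamma$, and let $g$ be the function $H$ for $A=\{v\}$ and $W_0=W$. Then

$$\mu_{W\cup v}=g\nu/\bar g,\qquad \bar g=\nu(g)=p(m_v|m_W)/\gamma(m_v),\qquad\mathbb E[1/\bar g]\le1.$$

Starting from a sample of $\mu_W$, we perform the following trial at most $n_1$ times. Draw $y_v$ from $\gamma$, and accept with probability $\alpha=\min(1,g/n_0)$. On rejection, apply $K$ to $y_W$ a total of $n_2$ times. If no trial accepts, we return the last configuration.

Put $f=\int\alpha\,\gamma(y_v)\,dy_v$, which depends only on $y_U$, and $\bar\alpha=\mu_W(f)$. Let $\varrho_i$ be the density of $y_W$ relative to $\mu_W$, restricted to the event that the first $i$ trials fail. Then $\varrho_0=1$ and $\varrho_{i+1}=K^{n_2}[(1-f)\varrho_i]\le1$. Since $K$ is a contraction in $L^1$, induction with Eq. (D2) gives

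$$\|\varrho_i-(1-\bar\alpha)^i\|_1\le i\Delta.$$

Accepted outputs have density $\alpha\sum_{i<n_1}\varrho_i$ relative to $\nu$. The output law is therefore within $(1-\bar\alpha)^{n_1}+n_1^2\Delta$ of $\alpha\nu/\bar\alpha$ in total variation.

Let $p_1=\mu_{W\cup v}(g>n_0)$, so that $\mathbb Ep_1\le B^d/n_0$ by Eq. (D3). The law $\alpha\nu/\bar\alpha$ is within $p_1$ of $\mu_{W\cup v}$. Moreover $\bar\alpha\ge(1-p_1)\bar g/n_0$. Treating the cases $p_1>1/2$ and $p_1\le1/2$ separately, we find

$$(1-\bar\alpha)^{n_1}\le2p_1+\frac{2n_0}{n_1\bar g}.$$

It remains to implement $\Pi_A$, for which we use importance resampling [22]. Draw $n_3$ candidates for $y_A$ from $\gamma$, and select one with probability proportional to $H$, taking $W_0=W\setminus A$. Put $\omega=H/\bar H$. By Jensen's inequality, the selected point has density at least

$$\frac{n_3\,\omega}{\omega+n_3-1}\ge\omega\Big(1-\frac\omega{n_3}\Big)$$

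relative to $\gamma$. The error is thus at most the conditional mean of $\omega/n_3$. Before every ideal update the law of $y_W$ is dominated by $\mu_W$, because $\varrho_i\le1$. Equation (D3) therefore bounds the average error per update by $B^{d^2k}/n_3$.

Altogether, the average error from adding one vertex is at most

$$\frac{3B^d}{n_0}+\frac{2n_0}{n_1}+n_1^2\Big(8d\,\theta^k+\sqrt{2\Lambda_d^{dk}/n_2}\Big)^{1/2}+\frac{n_1n_2B^{d^2k}}{n_3}.\tag{D4}$$

We choose $n_0,n_1,k,n_2,n_3$, in that order, to make each of the four terms at most $\varepsilon/4N$. Since $\theta<1$, we can take $k=O(\log(N/\varepsilon))$. All the other parameters, and $|\mathcal B|$, are then polynomial in $N/\varepsilon$. Markov kernels contract total variation, so the errors of the $N$ additions add. This proves part (a).

### 5. Expectation values

Let $n_4=\lceil8/\varepsilon^2\rceil$, and run the sampler $n_4$ times with accuracy $\varepsilon^2/(8n_4)$. By Markov's inequality, outside a set of outcomes of probability $\varepsilon$, each run is within $1/(8n_4)$ of $\mu_{\mathbf m}$. This set does not depend on $\hat D$.

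For the remaining outcomes, the runs can be coupled to exact samples with failure probability at most $1/8$. By Eq. (7) and Chebyshev's inequality, the mean of $F$ over exact samples has error above $\varepsilon$ with probability at most $1/8$. This proves part (b).

For part (c), note that $F$ depends only on the positions at $U^+$, the support of $\hat D$ together with its neighbours. Apply Appendix D 1 with this set in place of $U$, with $W'=V$, and with $W$ the set of vertices within distance $r$ of $U^+$. When $\mathcal C$ has no neighbour outside $W$, the exchange reverses the sign of $F(x)-F(x')$, so this event contributes nothing to its mean. Equations (7) and (D1) bound the remaining contribution:

$$\mathbb E\,\Big|\langle\hat D\rangle_{\mathbf m}-\mathbb E[F|m_W]\Big|\le8\,|U^+|^{1/2}\,\theta^{r/2}.\tag{D5}$$

We take $r=O(\log(1/\varepsilon))$ large enough that the right side is at most $\varepsilon^2/4$. Then $|W|=\mathrm{poly}(1/\varepsilon)$. By Markov's inequality, it suffices to estimate $\mathbb E[F|m_W]$ as in part (b), with $\varepsilon/2$ in place of $\varepsilon$, adding only the vertices of $W$.

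## Appendix E: Bounds on $\kappa$

We write $[x]_+=\max(x,0)$ and use the following inequality for nonnegative numbers:

$$[RR'-SS']_+^2\ge[R^2-S^2]_+[R'^2-S'^2]_+.\tag{E1}$$

When both factors on the right are positive, the difference of the two sides is $(RS'-R'S)^2$.

### 1. Damped inputs

Let $g_+=\max(g_0,g_1)$ and $g_-=\min(g_0,g_1)$. Applying the triangle inequality to Eq. (A2) gives

$$|\Psi|\ge2g_+(a)g_+(b)-(g_++g_-)(a)\,(g_++g_-)(b).$$

By Eq. (E1), $\Psi^2\ge f(a)f(b)$, where

$$f=[g_+^2-2g_+g_--g_-^2]_+\ge f_I-4g_0g_1.$$

Put $I=\int f_I$ and $o=\int g_0g_1$. We have $\int\varphi_r\varphi_{r+l}=q^{l^2}\|\varphi_r\|\|\varphi_{r+l}\|$ and $\sum_r\|\varphi_r\|^2\le I$, so $o\le q_1I$.

Poisson summation shows that $g_0+g_1$ is the Fourier transform of $\sqrt2g_0$, since damping commutes with the Fourier transform. Equating their norms gives $\int f_Z=2o$. Equation (A3) then gives $\|\Psi\|^2=I^2+8o^2$.

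The function $u=f/\|\Psi\|$ satisfies $P(a,b)\ge u(a)u(b)$. For $q_1<1/8$,

$$\Big(\int u\Big)^2\ge\frac{(I-4o)^2}{I^2+8o^2}\ge1-\frac{8o}I\ge1-8q_1.\tag{E2}$$

We may therefore take $\kappa=8q_1$.

### 2. Nearby inputs

For each input, define $|\psi_i\rangle=\hat\rho_i|\varnothing_\beta\rangle/\langle\varnothing_\beta|\hat\rho_i|\varnothing_\beta\rangle^{1/2}$. The Cauchy-Schwarz inequality gives $\hat\rho_i\ge|\psi_i\rangle\langle\psi_i|$. It follows that $\|\psi_i\|\le1$ and $\|\psi_i-\varnothing_\beta\|\le\zeta$.

Equation (2) is bilinear and obeys the pointwise bound $|\Psi|\le\|\psi_1\|\|\psi_2\|/\sqrt\pi$. With $u_0=2\zeta/\sqrt\pi$, we obtain $\sqrt P\ge\sqrt{u(a)u(b)}-u_0$. By Eq. (E1),

$$P(a,b)\ge[u(a)-u_0]_+[u(b)-u_0]_+.$$

Since $\int u\le1$, the mass of this product is at least $1-8q_1-2\int\min(u,u_0)$.

For $0<s\le1/2$ we have $\min(u,u_0)\le u_0^{1-s}u^s$ and $u^s\le I^{-s}\sum_r\varphi_r^{2s}$. Poisson summation gives $I\ge\sqrt\pi$. For $Ts\le1/4$, it also gives

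$$\sum_r\int\varphi_r^{2s}=\sqrt{\pi T/s}\,\sum_re^{-\pi Tsr^2}\le1.001\,\frac{\sqrt\pi}s.$$

Hence $\int\min(u,u_0)\le1.001\,(2\zeta)^{1-s}/s$. The choice $s=1/\ln(1/2\zeta)$ proves Eq. (12).

### 3. Bred inputs

It suffices to show that the smallest admissible $\kappa$ tends to zero along any sequence with $\delta\to0$ in which either $n$ is constant or $n\to\infty$.

Let $\mathcal N(a)=\sum_jc_je^{-\lambda a_j^2/2}$. Let $J$ have the distribution $p_a(j)=c_je^{-\lambda a_j^2/2}/\mathcal N(a)$, and let $J'$ independently have the distribution $p_b$. Let $\vartheta_a\in[-\pi,\pi)$ equal $2\sqrt\pi a-\pi n$ modulo $2\pi$. On the index set, $e^{-2\pi ijk}$ is a constant times $e^{-i\pi n(j+k)}$. Equation (A1) therefore becomes

$$|\Psi|\propto\mathcal N(a)\mathcal N(b)\,|\Gamma|,\qquad\Gamma=\mathbb E\,e^{i\vartheta_bJ+i\vartheta_aJ'+i\lambda\delta\,a_Jb_{J'}}.\tag{E3}$$

Put $\varsigma^{-2}=4/n+\pi\lambda$. For a constant $L$, define a window $\mathcal W$ by two conditions. The first is $|a|\le L\sqrt{n+1/\delta}$. The second is $|\vartheta_a|\le\pi-1/L$ if $n$ is constant, and $|\vartheta_a|\le L/\varsigma$ if $n\to\infty$.

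*The window has high probability.* The variable $a$ is distributed as $(x_1-p_2)/\sqrt2$, with $x_1$ and $p_2$ independent.

The density of $x_1$ is a positive mixture of Gaussians of variance $\delta/2$. The cross terms have relative weight at most $2\sum_{l\ge1}e^{-\pi l^2/2\delta}$, which tends to zero. Thus $x_1=j\ell+O(\sqrt\delta)$ in probability, where $j$ has weights proportional to $c_j^2$ and variance at most $n/4$.

The density of $p_2$ is proportional to $\cos^{2n}(\ell p_2/2)e^{-\delta p_2^2}$, so $p_2=O(\delta^{-1/2})$ in probability. The periodization of the Gaussian becomes uniformly flat. Hence $\ell p_2$ modulo $2\pi$ has density proportional to $(1+o(1))\cos^{2n}(\vartheta/2)$.

Finally, $\vartheta_a=-\ell p_2+O(\sqrt\delta)$ modulo $2\pi$. The same statements hold for $b$. By taking $L$ large, we can therefore make the limiting probability of $\mathcal W\times\mathcal W$ as close to one as we wish.

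*The function $|\Gamma|$ factorizes on the window.* Suppose first that $n$ is constant. Then $\lambda a\to0$ and $p_a$ tends to the symmetric binomial distribution. The last phase in Eq. (E3) is $O(\delta)$. Therefore $|\Gamma|\to\cos^n(\vartheta_a/2)\cos^n(\vartheta_b/2)$ uniformly on the window.

Now let $n\to\infty$. The second difference of $\ln p_a$ at $j$ is

$$-\pi\lambda-\ln\Big(1+\frac1{n/2+j}\Big)-\ln\Big(1+\frac1{n/2-j}\Big).$$

It is always at most $-\pi\lambda-4/(n+2)$, and it equals $-(1+o(1))\varsigma^{-2}$ for $j=o(n)$. The first difference near $j=0$ is $\sqrt\pi\lambda a+O(\varsigma^{-2})$. On the window, the mode $j_*$ therefore satisfies

$$|j_*|=O(\varsigma^2\lambda|a|+1)=O(\sqrt n),$$

where we used $\varsigma^2\lambda\le\min(1,\sqrt{n\lambda})$.

The first difference at the mode is $O(\varsigma^{-2})$, and $\varsigma\to\infty$. Hence $p_a(j_*+\varsigma z)/p_a(j_*)\to e^{-z^2/2}$, with a Gaussian dominating function. It follows, uniformly on the window, that $(J-j_*)/\varsigma$ tends to a standard normal variable and that $\mathbb E|J-j_*|=O(\delta^{-1/2})$.

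We also have $a_{j_*}=O(\delta^{-1/2})$. For $n\le1/\delta$ this follows from the bounds on $a$ and $j_*$. For $n>1/\delta$, the first difference at the mode gives $\lambda a_{j_*}=O(n^{-1/2}+\delta)$, which implies the same bound. The last phase in Eq. (E3) thus has mean modulus $O(\delta)$, and

$$|\Gamma|-e^{-\varsigma^2(\vartheta_a^2+\vartheta_b^2)/2}\to0$$

uniformly on the window.

In both cases the product approximating $|\Gamma|$ is bounded away from zero on $\mathcal W\times\mathcal W$. There, $P$ equals a product function times $1+o(1)$. Consequently $P$ dominates a product measure of mass $(1-o(1))P(\mathcal W\times\mathcal W)$. Letting $L\to\infty$ completes the proof.

## References

[1] D. Gottesman, A. Kitaev, and J. Preskill, Phys. Rev. A **64**, 012310 (2001).

[2] I. Tzitrin *et al.*, PRX Quantum **2**, 040353 (2021).

[3] B. W. Walshe *et al.*, *Linear-optical quantum computation with arbitrary error-correcting codes*, arXiv:2408.04126.

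[4] N. C. Menicucci, Phys. Rev. Lett. **112**, 120504 (2014).

[5] M. Banić, V. Crescimanna, J. E. Bourassa, C. González-Arciniegas, R. N. Alexander, and K. Heshami, *Exact simulation of realistic Gottesman-Kitaev-Preskill cluster states*, arXiv:2504.10606.

[6] J. E. Bourassa *et al.*, *Fast simulation of bosonic qubits via Gaussian functions in phase space*, arXiv:2103.05530.

[7] B. Dias and R. Koenig, *Classical simulation of non-Gaussian bosonic circuits*, arXiv:2403.19059.

[8] K. Tanji, D. B. Pio, S. Kiryu, U. L. Andersen, and M. Takeoka, arXiv:2609.34793.

[9] F. K. Marqversen, A. B. Michelsen, J. H. Wesenberg, and N. T. Zinner, arXiv:2507.15955.

[10] C. Calcluth, O. Hahn, J. Bermejo-Vega, A. Ferraro, and G. Ferrini, arXiv:2412.13136.

[11] C. Oh and Y. Lim, *Classical algorithms for measurement-adaptive Gaussian circuits*, arXiv:2509.00746.

[12] H. M. Vasconcelos, L. Sanz, and S. Glancy, Opt. Lett. **35**, 3261 (2010); D. J. Weigand and B. M. Terhal, Phys. Rev. A **97**, 022341 (2018).

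[13] M. Van den Nest, Quantum Inf. Comput. **11**, 784 (2011).

[14] I. L. Markov and Y. Shi, SIAM J. Comput. **38**, 963 (2008).

[15] B. W. Walshe, B. Q. Baragiola, R. N. Alexander, and N. C. Menicucci, Phys. Rev. A **102**, 062411 (2020).

[16] C. Gruber and H. Kunz, Commun. Math. Phys. **22**, 133 (1971).

[17] A. Barvinok, *Combinatorics and Complexity of Partition Functions* (Springer, 2016); V. Patel and G. Regts, SIAM J. Comput. **46**, 1893 (2017).

[18] J. van den Berg, Commun. Math. Phys. **152**, 161 (1993).

[19] A. El Alaoui, R. Eldan, R. Gheissari, and A. Piana, *Fast relaxation of the random field Ising dynamics* (2023).

[20] B. Huang, S. Mohanty, A. Rajaraman, and D. X. Wu, arXiv:2411.09075.

[21] A. Galanis and D. Štefankovič, *Low-temperature sampling via equilibrium disagreements*, arXiv:2611.08416.

[22] D. B. Rubin, J. Am. Stat. Assoc. **82**, 543 (1987).
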